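\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newcommand{\R}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\CC}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\NN}{\mathfrak N}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\car}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\title{Invertibility of the time change for stationary Hawkes processes: the critical exponent $1/16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Read in the clock of its compensator, a Hawkes process becomes a Poisson process. We ask whether this change of time can be inverted in the stationary regime. For linear Hawkes processes, we prove that it can as soon as the kernel has a finite moment of some order $\alpha>1/16$. This exponent is sharp: for a smooth subcritical kernel with a finite moment of order $1/16$, the law of the Hawkes process given the Poisson process has no atom. In contrast, the \emph{law} is always determined: a stationary point process whose residuals for a linear Hawkes model are Poissonian is that Hawkes process. Finally, we show that these positive results characterize linearity. For every non affine $C^1$ rate function, Lipschitz and bounded away from zero, both fail for a damped sinusoidal kernel of arbitrarily small mass.
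\end{abstract}

\medskip
\noindent Math Subject Classification: 60G55, 60G10, 37H15
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hawkes process is a point process $Z$ whose compensator is the following functional of its own past:
\begin{equation}\label{eq:y}
y(Z,t)=\int_0^t\varphi\Bigl(\int_{(-\infty,s)}h(s-u)\dif Z(u)\Bigr)\dif s .
\end{equation}
It is called linear when $\varphi(x)=\mu+x$. In the clock $y$, it becomes a unit rate Poisson process $N$, so that
\begin{equation}\label{eq:tc}
Z(t)=N\bigl(y(Z,t)\bigr).
\end{equation}
Coutin and Decreusefond \cite{CD} identified \eqref{eq:tc} as the Poisson counterpart of a Brownian equation with unit diffusion coefficient. A strong solution is then an inverse of the map $Z\mapsto N$. They transposed the entropic criterion of \"Ust\"unel \cite{U} and the Yamada--Watanabe theorem, and they built Hawkes processes on the half-line from a single Poisson process, in place of the usual planar Poisson measure. They mention stationarity among the questions which this analogy raises. That question is the subject of the present paper.

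On the half-line there is a first point, and \eqref{eq:tc} can be solved one point at a time \cite[Algorithm 7.4.III]{DVJ}. On the whole line, this recursion has no beginning. The entropic criterion does not apply either, since distinct ergodic laws are mutually singular. When $\|\varphi\|_{\mathrm{Lip}}\|h\|_1<1$, Br\'emaud and Massouli\'e \cite{BM} proved that there is a unique stationary Hawkes law with finite intensity, and that the process is a function of a planar Poisson measure. Two questions remain.
\begin{enumerate}
\item Is the stationary Hawkes process a function of $N$?
\item If the time change \eqref{eq:y} turns a stationary point process into a Poisson process, must that point process be the Hawkes process?
\end{enumerate}
The first asks whether the stationary weak solution of \eqref{eq:tc} is strong. The second asks for the converse of Papangelou's time change theorem \cite{P}. This converse underlies the residual analysis of Ogata \cite{O}, which is the usual way of validating a Hawkes model (see \cite{BCL} for a recent account). If it fails, some wrong stationary law has residuals with exactly the same distribution as the true one.

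For linear processes, the answer to the first question involves a critical exponent. Theorems~\ref{thm:inv} and~\ref{thm:counter} together say that
\begin{equation*}
\int_0^\infty t^\alpha h(t)\dif t<\infty\ \text{ guarantees invertibility}\quad\Longleftrightarrow\quad \alpha>\frac1{16}.
\end{equation*}
The positive half requires no regularity of $h$. It holds path by path, in the sense of Davie~\cite{D}: the competing solutions need not be adapted. The negative half shows that the phenomenon discovered by Tsirelson \cite{T} occurs for a subcritical linear Hawkes process with a smooth kernel. The answer to the second question is positive for every subcritical linear model (Theorem~\ref{thm:law}). For every non affine $\varphi$ of class $C^1$ satisfying our standing hypothesis \eqref{eq:H}, both answers are negative for a kernel $e^{-\beta t}(a+b\cos\beta\omega t)$ whose mass is as small as we wish (Theorem~\ref{thm:nonlinear}).

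The exponent has a simple origin. Suppose that the clocks of two solutions drift apart by $t^\gamma$ in time $t$. Through the part of the kernel located at lag $L$, whose mass is at most about $L^{-\alpha}$, the two solutions read $N$ at places which are $L^\gamma$ apart. During a time $t=L^\gamma$, they thus receive independent fluctuations of size $L^{-\alpha}t^{1/2}$. These sustain the discrepancy only if $\alpha\le\gamma(1/2-\gamma)$, and the maximum of the right-hand side is $1/16$.

The closest earlier work on the stationary equation seems to be that of Robert and Vignoud~\cite{RV}. They describe the Palm measure of a Hawkes process as an invariant law of the recursion between its gaps, and obtain existence results from the monotonicity of this recursion for non increasing kernels. Lee \cite{L} studies its ergodicity for an exponential kernel and general residuals. Whether innovations generate a stationary process is an old problem, see \cite{R,IN,BL,YY}. Our lacunary kernel is in the spirit of the construction of Bramson and Kalikow \cite{BK}, although here uniqueness in law is preserved. The mechanism of the non linear example is the shear-induced chaos of Lin and Young \cite{LY}. Using the noise to keep tangent directions in an expanding cone is an idea found in \cite{BXY}.

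Section~\ref{sec:prelim} sets up the stationary time change. Invertibility above $1/16$ is proved in Section~\ref{sec:inv}, and the counterexample is built in Section~\ref{sec:counter}. Section~\ref{sec:law} contains the converse of the time change theorem. Section~\ref{sec:nonlinear} deals with non linear processes.

\section{Stationary changes of time}\label{sec:prelim}

\subsection{Preliminaries}

Throughout the paper, $h\ge0$ vanishes on $(-\infty,0)$, the function $\varphi$ is Lipschitz on $[0,\infty)$, and
\begin{equation}\label{eq:H}
\mu:=\inf\varphi>0,\qquad \|\varphi\|_{\mathrm{Lip}}\,\|h\|_1<1 .
\end{equation}

\begin{definition}
Let $\NN$ be the set of locally finite configurations $Z=\sum_{k\in\ZZ}\epsilon_{T_k}$ on $\R$, where $T_k<T_{k+1}$ and $T_0\le0<T_1$. We write $Z(t)=\max\{k:T_k\le t\}$, and $y(t)=y(Z,t)$ whenever this function is finite. The \emph{gaps} and the \emph{residuals} of $Z$ are
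\begin{equation*}
X_k=T_k-T_{k-1},\qquad E_k=y(T_k)-y(T_{k-1}).
\end{equation*}
The time changed configuration is $N=\sum_k\epsilon_{y(T_k)}$, so that \eqref{eq:tc} holds.
\end{definition}

Since $\varphi\ge\mu$, the gap $X_k$ is a function of $E_k$ and $(X_j)_{j<k}$. We use the following classical results. The first is \cite[Theorem 1]{BM}. For the others, see \cite{P}, \cite[Chapter 1]{BB} and \cite[Chapter 7]{DVJ}.

\begin{theorem}\label{thm:known}
\begin{enumerate}
\item There is a unique stationary law $\P$ on $\NN$, with finite mean intensity $\nu$, under which $Z$ has stochastic intensity $\dot y$. We denote its Palm probability by $\P^0$.
\item Palm probabilities put the stationary laws of finite intensity on $\NN$ in one-to-one correspondence with the laws of stationary sequences of positive integrable gaps. A translation invariant event is almost sure for a stationary law if and only if it is so for its Palm probability.
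\item Such a law is $\P$ if and only if, under its Palm probability, each $E_k$ is standard exponential and independent of $(X_j)_{j<k}$. Under $\P$, for fixed $t$, the process $N(y(t)+\cdot)-Z(t)$ is a unit Poisson process on $\R^+$, independent of the past of $Z$ at time $t$.
\item If $f\ge0$ depends only on the restriction of $Z$ to $(-\infty,0)$, then $\nu\,\E^0[f]=\E[\dot y(0)f]$.
\end{enumerate}
\end{theorem}

\begin{definition}
Let $\mathcal E=\sigma(E_k,\,k\in\ZZ)$. The time change is \emph{invertible} if $Z$ is $\P^0$-almost surely equal to an $\mathcal E$-measurable random variable, that is, to a function of $N$.
\end{definition}

The inverse is then automatically causal: since the later residuals are independent of $(X_j)_{j\le k}$, the gap $X_k$ is a function of $(E_j)_{j\le k}$.

To disprove invertibility, we use \emph{replicas}. Take two independent pasts $(X_j)_{j\le0}$ and $(X'_j)_{j\le0}$, distributed as under $\P^0$. Continue both with the same i.i.d.\ standard exponential residuals $E_1,E_2,\dots$, independent of these pasts. This gives two configurations $Z,Z'$ of law $\P^0$.

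\begin{lemma}\label{lem:replica}
Let $f$ be bounded and measurable, $f_k=f(X_k,X_{k-1},\dots)$ and $f'_k=f(X'_k,X'_{k-1},\dots)$. Then
\begin{equation*}
\lim_{k\to\infty}\E[f_kf'_k]=\E^0\bigl[\E^0[f_0\,|\,\mathcal E]^2\bigr].
\end{equation*}
In particular, if the time change is invertible, then $X_k-X_k'\to0$ in probability.
\end{lemma}

\begin{proof}
Given $E_1,\dots,E_k$, the variables $f_k$ and $f'_k$ are i.i.d. By stationarity,
\begin{equation*}
\E[f_kf'_k]=\E^0\bigl[\E^0[f_0\,|\,E_{1-k},\dots,E_0]^2\bigr].
\end{equation*}
The limit follows from martingale convergence, because $(E_j)_{j\ge1}$ is independent of $(X_j)_{j\le0}$. Under invertibility we get $\E[(f_k-f_k')^2]\to0$. Take $f_0=e^{-X_0}$ to obtain the last assertion.
\end{proof}

\subsection{Linear processes}

From here to the end of Section~\ref{sec:law}, $\varphi(x)=\mu+x$. We set
\begin{equation*}
m=\|h\|_1<1,\qquad H(t)=\int_{-\infty}^th,\qquad \psi=\sum_{n\ge1}h^{*n},\qquad \rho(\mathrm dl)=\epsilon_0(\mathrm dl)+\psi(l)\dif l,
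\end{equation*}
and $M(t)=Z(t)-y(t)$. Then $\nu=\mu/(1-m)$, and Fubini's theorem gives
\begin{equation}\label{eq:incr}
y(t)-y(s)=\mu(t-s)+\int_0^\infty h(l)\bigl(Z(t-l)-Z(s-l)\bigr)\dif l .
\end{equation}

\begin{definition}
Write $\jb t=1+|t|$. A configuration is \emph{tempered} if $Z(t+1)-Z(t)=O(\jb t^\varepsilon)$ for every $\varepsilon>0$.
\end{definition}

The next identity is the stationary form of a well known one, see \cite{BDHM}.

\begin{lemma}\label{lem:res}
If the measure $\rho*\mathrm dZ$ is locally finite, then
\begin{equation}\label{eq:res}
\mathrm dy=\nu\dif t+\psi*\mathrm dM,\qquad \mathrm dZ=\nu\dif t+\rho*\mathrm dM .
\end{equation}
Under $\P$, the variable $Z(1)$ has moments of all orders. Under both $\P$ and $\P^0$, almost surely, $Z$ is tempered and satisfies \eqref{eq:res}.
\end{lemma}

\begin{proof}
Convolving $\mathrm dy=\mu\dif t+h*\mathrm dZ$ with $\rho$ gives $\rho*\mathrm dy=\nu\dif t+\psi*\mathrm dZ$. All these measures are locally finite, and \eqref{eq:res} follows by subtraction. Under $\P$, the measure $\rho*\mathrm dZ$ has finite intensity. By \eqref{eq:res} and the inequalities of Minkowski and Burkholder--Davis--Gundy,
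\begin{equation*}
\|Z(1)\|_{2p}\le\nu+C_p\|Z(1)\|_p^{1/2}.
\end{equation*}
Hence all moments are finite. The Borel--Cantelli lemma and point 2 of Theorem~\ref{thm:known} give the rest.
\end{proof}

Once the past is fixed, equation \eqref{eq:tc} is monotone and commutes with translations. This yields a deterministic comparison principle.

\begin{lemma}\label{lem:comp}
Let $0<S_1<S_2<\cdots$, and let $A$ be an increasing homeomorphism of $\R^+$. There is a unique sequence $0<T_1<T_2<\cdots$ such that
\begin{equation}\label{eq:rec}
A(T_k)+\sum_{1\le j<k}H(T_k-T_j)=S_k .
\end{equation}
Let $(\tilde T_k)$ be associated with $\tilde A$ and the same $(S_k)$. If $\tau\ge0$ and $A(t)\le\tilde A(t+\tau)$ for all $t$, then $\tilde T_k\le T_k+\tau$ for all $k$.
\end{lemma}

\begin{proof}
The map $t\mapsto A(t)+\sum_{j<k}H(t-T_j)$ is an increasing homeomorphism of $\R^+$, with value $S_{k-1}$ at $T_{k-1}$. This defines $T_k$. If $\tilde T_j\le T_j+\tau$ for $j<k$, then
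\begin{equation*}
\tilde A(T_k+\tau)+\sum_{j<k}H(T_k+\tau-\tilde T_j)\ge S_k,
\end{equation*}
so that $\tilde T_k\le T_k+\tau$.
\end{proof}

When $T_0=0$, the positive points of $Z$ solve \eqref{eq:rec} with $S_k=E_1+\dots+E_k$ and
\begin{equation}\label{eq:F}
A(t)=\mu t+F(t),\qquad F(t)=\sum_{j\le0}\bigl(H(t-T_j)-H(-T_j)\bigr).
\end{equation}

\begin{lemma}\label{lem:mass}
For any stationary sequence of positive gaps, with $T_0=0$, we have $\E[E_1]=\mu\E[X_1]+m$ and $\E[F(T_n)]=o(n)$.
\end{lemma}

\begin{proof}
We have
\begin{equation*}
E_k=\mu X_k+\sum_{r\ge1}\bigl(H(T_k-T_{k-r})-H(T_{k-1}-T_{k-r})\bigr).
\end{equation*}
The $r$-th term has mean $b_r=\E[H(T_r)-H(T_{r-1})]$, and $\sum_rb_r=m$. The variable $F(T_n)$ is the sum of the terms with $1\le k\le n$ and $r\ge k$. Its mean is therefore $\sum_{k\le n}\sum_{r\ge k}b_r=o(n)$.
\end{proof}

\section{Invertibility}\label{sec:inv}

In this section, we assume that
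\begin{equation}\label{eq:moment}
\int_0^\infty t^\alpha h(t)\dif t<\infty\quad\text{for some }\alpha>1/16 .
\end{equation}
We may take $\alpha\le1$. By subadditivity of $l\mapsto l^\alpha$, we then have $\int\jb l^\alpha\psi(l)\dif l<\infty$. Hence \eqref{eq:res} holds for every tempered configuration.

Let $\tilde N(s)=N(s)-s$. Almost surely, for every $\varepsilon>0$, there is $C<\infty$ such that
\begin{equation}\label{eq:modulus}
|\tilde N(s)-\tilde N(s')|\le C\jb{s-s'}^{1/2}\bigl(\jb s+\jb{s'}\bigr)^\varepsilon\quad\text{for all }s,s'\in\R.
\end{equation}
For a Poisson process, this follows from Bernstein's inequality and the Borel--Cantelli lemma at integer points, and from monotonicity in between. The property is translation invariant, so it holds under both $\P^0$ and $\P$.

The proof has two steps. The first, where the exponent appears, shows that the clocks of two solutions separate more slowly than any power. The second traps an arbitrary solution between two Hawkes processes whose means can be computed.

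\begin{lemma}\label{lem:subpoly}
Assume \eqref{eq:moment} and \eqref{eq:modulus}. Let $Z,Z'$ be tempered solutions of \eqref{eq:tc}, with clocks $y,y'$. Then, for every $\varepsilon>0$,
\begin{equation*}
|y'(t)-y(t)|+|Z'(t)-Z(t)|=O(\jb t^\varepsilon).
\end{equation*}
\end{lemma}

\begin{proof}
Set $D=y'-y$ and $R=\tilde N\circ y'-\tilde N\circ y$, so that $Z'-Z=D+R$. Since $D(0)=0$, identity \eqref{eq:res} gives
\begin{equation}\label{eq:D}
D(t)=\int_0^\infty\psi(l)\bigl(R(t-l)-R(-l)\bigr)\dif l .
\end{equation}
By \eqref{eq:incr}, the increments of $y$ and $y'$ over $[t,t+1]$ are $O(\jb t^\varepsilon)$. Thus \eqref{eq:modulus} yields, for every $\varepsilon>0$,
\begin{align}
|R(t-l)-R(-l)|&\le C\jb t^{1/2+\varepsilon}\jb l^\varepsilon,\label{eq:R1}\\
|R(t)|&\le C\jb{D(t)}^{1/2}\jb t^\varepsilon.\label{eq:R2}
\end{align}
Let $\gamma$ be the infimum of the $g\ge0$ such that $D(t)=O(\jb t^g)$. By \eqref{eq:D} and \eqref{eq:R1}, $\gamma\le1/2$. By \eqref{eq:R2}, $R(t)=O(\jb t^{\gamma/2+\varepsilon})$ for every $\varepsilon>0$.

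Suppose that $\gamma>0$, and let $L=\jb t^{1/\gamma}$. In \eqref{eq:D}, use the last bound for $l\le L$ and \eqref{eq:R1} for $l>L$. For $\varepsilon<\alpha$, we obtain
\begin{equation*}
|D(t)|\le C\Bigl(\jb t^{\gamma/2+\varepsilon}+L^{\gamma/2-\alpha+\varepsilon}+\jb t^{1/2+\varepsilon}L^{\varepsilon-\alpha}\Bigr).
\end{equation*}
Letting $\varepsilon$ go to zero, we get $\gamma\le\max(\gamma/2,\ 1/2-\alpha/\gamma)$. This forces $\alpha\le\gamma(1/2-\gamma)\le1/16$, a contradiction. Hence $\gamma=0$, and the lemma follows.
\end{proof}

\begin{theorem}[Invertibility]\label{thm:inv}
Assume \eqref{eq:moment}. Almost surely, under $\P$ and under $\P^0$, the Hawkes process $Z$ is the only tempered configuration which solves \eqref{eq:tc} for its own $N$. In particular, the time change is invertible.
\end{theorem}

\begin{proof}
The uniqueness property is invariant under translations of $Z$, so we may work under $\P$.

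\emph{The barriers.} For $r$ large, let $g$ be the continuous function which equals
\begin{equation*}
0\ \text{ on }(-\infty,-4r],\qquad r^{\alpha/2}\ \text{ on }[-3r,-2r],\qquad r^{-\alpha/2}\ \text{ on }[-r,\infty),
\end{equation*}
and is affine on the two remaining intervals. Then $|\dot g|\le\mu/2$. Define $(Z^\pm,y^\pm)$ to be equal to $(Z,y)$ up to time $-4r$ and to satisfy
\begin{equation}\label{eq:barrier}
Z^\pm=N\circ y^\pm,\qquad y^\pm=y\pm g+h*(Z^\pm-Z).
\end{equation}
With the origin moved to $-4r$, this is the recursion \eqref{eq:rec}, in which the function $A$ associated with $Z$ is replaced by $A\pm g$. As $\dot A\ge\mu$, Lemma~\ref{lem:comp} shows that the barriers are well defined and that
\begin{equation*}
Z(t-\tau)\le Z^-(t)\le Z(t)\le Z^+(t)\le Z(t+\tau),\qquad \tau=r^{\alpha/2}/\mu .
\end{equation*}
In particular, $\pm(y^\pm-y)\ge g$.

After time $-4r$, the process $Z^\pm$ is obtained by inverting $y^\pm$ at the points of a Poisson process independent of the past. It therefore has compensator $y^\pm$ in its own filtration, and
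\begin{equation*}
\E[Z^\pm(t)-Z(t)]=\E[y^\pm(t)-y(t)].
\end{equation*}
By \eqref{eq:barrier}, the bounded function $f=\E|y^\pm-y|$ solves $f=g+h*f$, so $f=\rho*g$. For fixed $t$ and $r\ge2|t|$,
\begin{equation*}
f(t)\le\frac{r^{-\alpha/2}}{1-m}+r^{\alpha/2}\int_{r/2}^\infty\psi\le Cr^{-\alpha/2}.
\end{equation*}
Hence, almost surely, $y^\pm(t)\to y(t)$ along $r=2^j$, for all rational $t$. Fix a sample for which this convergence and \eqref{eq:modulus} hold, and for which $Z$ is tempered.

\emph{The comparison.} Let $Z'$ be any tempered solution. By Lemma~\ref{lem:subpoly}, the integral $h*(Z'-Z)$ converges absolutely. By \eqref{eq:incr}, the function $y'-y-h*(Z'-Z)$ is a constant. Replacing $(Z',y')$ by $(Z'(\cdot+s),y'(\cdot+s))$ adds $\mu s$ to this constant. It preserves the relation $Z'=N\circ y'$ and the conclusion of Lemma~\ref{lem:subpoly}. After such a replacement, we may assume that
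\begin{equation}\label{eq:norm}
y'=y+h*(Z'-Z),\qquad |y'(t)-y(t)|+|Z'(t)-Z(t)|\le C\jb t^{\alpha/4}.
\end{equation}
For $r$ large, $y^+\ge y+r^{\alpha/2}>y'$ on $[-3r,-2r]$. Suppose that there is a first time $t>-2r$ at which $y^+(t)=y'(t)$. Then $Z^+\ge Z'$ on $[-3r,t]$. At a time $t-l\le-3r$, we have $l\ge r$, $|t-l|\le3l$ and $Z^+-Z'\ge Z-Z'$. Subtracting \eqref{eq:norm} from \eqref{eq:barrier}, we find
\begin{align*}
0=g(t)+h*(Z^+-Z')(t)&\ge r^{-\alpha/2}-C\int_r^\infty l^{\alpha/4}h(l)\dif l\\
&\ge r^{-\alpha/2}-Cr^{-3\alpha/4}.
\end{align*}
This is impossible for $r$ large. The same argument applies to $y^-$, so $y^-\le y'\le y^+$ on $[-3r,\infty)$. Letting $r=2^j\to\infty$ gives $y'=y$. Both original clocks vanish only at $0$, so $s=0$ and $Z'=Z$.

Finally, two copies of $Z$ which are conditionally independent given $\mathcal E$ are tempered solutions for the same $N$. They coincide, so the conditional law of $Z$ is a Dirac mass.
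\end{proof}

\begin{remark}\label{rem:mono}
If $h$ is non increasing, invertibility holds with no moment condition, by the monotonicity used in \cite{RV}. Indeed, each gap is then a non decreasing function of the previous ones. Erase the points before $T_{-n}$ and recompute the later gaps from the residuals. As $n\to\infty$, these gaps decrease to a stationary $\mathcal E$-measurable sequence $X^*\ge X$. By dominated convergence, $X^*$ has the same residuals as $X$. By Lemma~\ref{lem:mass} it has the same mean, so $X^*=X$. A counterexample must therefore have both a heavy and a non monotone kernel.
\end{remark}

\section{A weak Hawkes process which is not strong}\label{sec:counter}

Fix $m\in(0,1)$. A dilation of time does not change the residuals, so we may assume that $\mu=1-m$, that is, $\nu=1$. For large integers $i$, set
\begin{equation*}
K_i=2^{2^i},\qquad L_i=2^{i4^i}K_i^{-48},\qquad m_i=K_i^{-1}L_i^{-1/16},\qquad B_i=K_iL_{i-1}.
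\end{equation*}
The numbers $K_i,L_i,B_i$ are powers of two, and a direct computation gives
\begin{equation}\label{eq:scales}
m_i\sqrt{L_{i-1}}=K_i^2L_{i-2}.
\end{equation}
Let $\chi$ be a smooth probability density supported in $(0,1)$. Choose $i_0$ so large that $m_*=m-\sum_{i\ge i_0}m_i>0$, and let
\begin{equation}\label{eq:kernel}
h=m_*\chi+\sum_{i\ge i_0}m_i\,\chi(\cdot-L_i).
\end{equation}
This kernel has mass $m$ and bounded derivatives of all orders. Its moment of order $1/16$ is finite, because $\sum K_i^{-1}<\infty$.

We show that a disagreement between two replicas descends from the scale $L_i$ to the scale $L_{i-1}$. The places at which the replicas read the noise depend on the noise itself. We handle this dependence with an estimate which holds for all pairs of places at once.

Let $Z,Z'$ be replicas. Primes denote the quantities associated with $Z'$. For $k\in\ZZ$ and $t\ge0$, set
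\begin{equation*}
a_k(t)=Z(T_k-t),\qquad M_k(t)=M(T_k-t),\qquad D_k=a'_k-a_k,\qquad R_k=M_k'-M_k .
\end{equation*}
Since $a_k(0)=a'_k(0)=k$, identity \eqref{eq:res} gives
\begin{equation}\label{eq:Dk}
D_k(t)=\int\bigl(R_k(t+u)-R_k(u)\bigr)\,\rho(\mathrm du).
\end{equation}
By Lemma~\ref{lem:res} and Minkowski's inequality, $\dot y(0)\in L^2(\P)$. Under $\P$, an increment of $M$ over a time $t$ has second moment $t$. Point 4 of Theorem~\ref{thm:known}, the Cauchy--Schwarz inequality and \eqref{eq:res} then yield, for all $k\in\ZZ$ and $l,t\ge0$,
\begin{equation}\label{eq:L1}
\E|M_k(l+t)-M_k(l)|+\E|a_k(l)-a_k(l+t)-t|\le C(1+\sqrt t).
\end{equation}
The random walk $W_j=j-y(T_j)$ has steps $1-E_j$. It satisfies $W_j=W'_j$ for $j\ge0$, and
\begin{equation}\label{eq:MW}
|M_k(t)-W_{a_k(t)}|\le E_{a_k(t)+1}.
\end{equation}

In the next two lemmas, we write $K=K_i$, $L=L_i$, $\ell=L_{i-1}$ and $B=B_i=K\ell$. As $i\to\infty$, we have $\log L=K^{o(1)}$ and
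\begin{gather*}
K=\ell^{o(1)},\qquad L=\ell^{4+o(1)},\qquad L_{i-2}=\ell^{1/4+o(1)},\\
m_{i-1}=\ell^{-1/16+o(1)},\qquad m_i=\ell^{-1/4+o(1)},\qquad m_{i+1}=\ell^{-1+o(1)}.
\end{gather*}
We call an event \emph{likely} if its probability is at least $1-\ell^{-c}$ for some $c>0$ and all large $i$, uniformly in the other indices. Finally, set
\begin{equation*}
\Xi(a,a')=(W_a-W_{a-\ell})-(W'_{a'}-W'_{a'-\ell}).
\end{equation*}

\begin{lemma}\label{lem:expansion}
There are numbers $c_i\ge1$ with the following property. Let $n\ge\ell^2$ and $0\le v<B$ be integers, and put $k=n+v$, $a=a_n(L)$, $a'=a_n'(L)$. It is likely that $a$ and $a'$ belong to $[n-3L/2,\,n-L/2]$, that $|D_k(L)-(a'-a)|\le B$, and that
\begin{equation*}
\bigl|D_k(\ell)-c_im_i\,\Xi(a+v,a'+v)\bigr|\le\ell^{1/5}.
\end{equation*}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:L1} and Markov's inequality. Let $G$ be the event that, for both replicas,
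\begin{equation*}
a_k(3B)\ge k-\ell^2\quad\text{and}\quad|W_j-W_{j'}|\le K\sqrt{|j-j'|}\ \text{ for all }j,j'\in[k-3L,k+1].
\end{equation*}
By Bernstein's inequality, the second condition fails with probability at most $CL^2e^{-cK}$. With \eqref{eq:L1}, this shows that $G$ is likely.

Let $\rho_j$ be defined as $\rho$, for the kernel \eqref{eq:kernel} truncated after the term of index $j$. Let $\sigma=\rho_{i-2}*\rho_{i-2}*\chi$, and denote its mass by $c_i\in[1,(1-m)^{-2}]$. Expanding the convolution powers of $h$, we get
\begin{equation*}
\rho=\rho_{i-1}+m_i\,\sigma*\epsilon_L+\rho^\sharp .
\end{equation*}
Each product in $\rho^\sharp$ contains either a factor of index larger than $i$, or a factor of index $i$ together with another of index $i-1$ or $i$. We estimate the three corresponding contributions to \eqref{eq:Dk} at $t=\ell$.

\emph{The remainder.} The mass of $\rho^\sharp$ is at most $C(m_{i+1}+m_im_{i-1})=\ell^{-5/16+o(1)}$. By \eqref{eq:L1}, its contribution has $L^1$ norm at most $\ell^{3/16+o(1)}$.

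\emph{The short lags.} On $G$, for $t\le3B$, the indices $a_k(t)$ and $a_k'(t)$ are non negative, and the two walks agree there. Hence \eqref{eq:MW} gives
\begin{equation}\label{eq:boot}
|R_k(t)|\le K\sqrt{|D_k(t)|}+2(K+1).
\end{equation}
By \eqref{eq:L1}, it follows that $\E[\car_G|R_k(t)|]\le\ell^{1/4+o(1)}$ for $t\le3B$. A product of at most $K/2$ factors of index less than $i$ is supported in $[0,B]$. Thus
\begin{equation*}
\rho_{i-1}((B,\infty))\le Cm^{K/2}\le\ell^{-1},\qquad \rho((B,\infty))\le Cm_i .
\end{equation*}
Split \eqref{eq:Dk} at $u=B$ and use \eqref{eq:L1} for $u>B$. This gives $\E[\car_G|D_k(t)|]\le\ell^{1/4+o(1)}$ for $t\le2B$. Inserting this bound in \eqref{eq:boot}, we get $\E[\car_G|R_k(t)|]\le\ell^{1/8+o(1)}$ for $t\le2B$. So the contribution of $\rho_{i-1}$ has $L^1$ norm at most $\ell^{1/8+o(1)}$ on $G$.

\emph{The lag $L$.} The first moment of $\sigma$ is at most $CL_{i-2}$. By \eqref{eq:L1}, the contribution of $m_i\,\sigma*\epsilon_L$ equals
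\begin{equation*}
c_im_i\bigl(R_k(L+\ell)-R_k(L)\bigr),
\end{equation*}
up to an error of $L^1$ norm at most $Cm_i\sqrt{L_{i-2}}\le1$.

Let $w=\ell^{3/5}$. For fixed $l\ge0$ and $0\le t\le2B$, it is likely that
\begin{equation}\label{eq:lin}
|a_k(l)-a_k(l+t)-t|<w .
\end{equation}
Taking $l=0$ and $t=(v\pm w)^+$, we see that $|T_k-T_n-v|\le w$ is likely. Now $a=a_k(L+T_k-T_n)$, and $a_k$ is monotone. Taking $l=L$ in \eqref{eq:lin}, with $t=(v\pm w)^+$ and with $t=\ell$, we find it likely that
\begin{equation*}
|a_k(L)-(a+v)|\le2w,\qquad|a_k(L+\ell)-(a+v-\ell)|\le3w,
\end{equation*}
and the same holds for $Z'$. This proves the second assertion. On $G$, these bounds and \eqref{eq:MW} also give
\begin{equation*}
m_i\bigl|R_k(L+\ell)-R_k(L)-\Xi(a+v,a'+v)\bigr|\le Cm_iK\sqrt w=\ell^{1/20+o(1)}.
\end{equation*}
All the error exponents are smaller than $1/5$, so Markov's inequality gives the last assertion.
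\end{proof}

Say that a pair of integers $(a,a')$ is \emph{separated} if $|a-a'|\ge2B$ or $\max(a,a')\le-B$.

\begin{lemma}\label{lem:anti}
For each $n$, the following event is likely: for every separated pair $(a,a')$ in $[n-2L,n]^2$, at most $B/\sqrt K$ integers $v\in[0,B)$ satisfy
\begin{equation}\label{eq:small}
|\Xi(a+v,a'+v)|\le\sqrt\ell/K .
\end{equation}
\end{lemma}

\begin{proof}
Fix a separated pair. The families $(E_j)_{a-\ell<j<a+B}$ and $(E'_j)_{a'-\ell<j<a'+B}$ are independent, since their indices are either disjoint or all negative. Fix $v_0\in[0,\ell)$. For $v=v_0+j\ell$ with $0\le j<K$, the variables $\Xi(a+v,a'+v)$ are then i.i.d. Each is the difference of two independent Gamma variables of shape $\ell$, so its density is at most $C/\sqrt\ell$. Hence each satisfies \eqref{eq:small} with probability at most $C/K$.

The number $Y$ of those which do so satisfies $\E[e^Y]\le C$. It thus exceeds $\sqrt K$ with probability at most $Ce^{-\sqrt K}$. There are at most $CL^2\ell$ triples $(a,a',v_0)$, and $\log L=K^{o(1)}$. A union bound completes the proof.
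\end{proof}

\begin{theorem}[Sharpness of the exponent]\label{thm:counter}
For every $\mu>0$ and $m\in(0,1)$, there is a smooth kernel $h\ge0$ of mass $m$, with
\begin{equation*}
\int_0^\infty t^{1/16}h(t)\dif t<\infty,
\end{equation*}
such that the conditional law of $Z$ given $\mathcal E$ has $\P^0$-almost surely no atom. In particular, the time change is not invertible.
\end{theorem}

\begin{proof}
We use the kernel \eqref{eq:kernel}. Let $I$ be large, and let $J$ be the set of the $B_I$ consecutive integers starting at $L_{I-1}^2$. For $i<I$, set
\begin{equation*}
p_i=\frac1{|J|}\sum_{k\in J}\P\bigl(|D_k(L_i)|<3B_i\bigr),
\end{equation*}
where the probability refers to the replicas. Set $p_I=0$. We claim that there is $i_1$, independent of $I$, such that
\begin{equation}\label{eq:cascade}
p_{i-1}\le p_i+2K_i^{-1/2}\quad\text{for }i_1<i\le I.
\end{equation}

Cut $J$ into blocks $[n,n+B_i)$. For $k=n+v$ in such a block, work on the likely events of Lemmas~\ref{lem:expansion} and~\ref{lem:anti}. If $i=I$, the pair $(a,a')$ is separated, because $n-L_I/2\le-B_I$. If $i<I$, it is separated as soon as $|D_k(L_i)|\ge3B_i$. This pair does not depend on $v$. So, when it is separated, \eqref{eq:small} holds for at most a fraction $K_i^{-1/2}$ of the block. For the other values of $v$, Lemma~\ref{lem:expansion} and \eqref{eq:scales} give
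\begin{equation*}
|D_k(L_{i-1})|\ge K_iL_{i-2}-L_{i-1}^{1/5}\ge3B_{i-1}.
\end{equation*}
The likely events fail with probability $o(K_i^{-1/2})$. Averaging over $k$ proves \eqref{eq:cascade}.

Fix $i\ge i_1$ and let $\eta_i=2\sum_{j>i}K_j^{-1/2}$. Then $p_i\le\eta_i$ for every $I>i$. Hence there are arbitrarily large $k$ such that $\P(D_k(L_i)=0)\le\eta_i$. The event $\{D_k(L_i)=0\}$ says that $Z((T_k-L_i,T_k])=Z'((T'_k-L_i,T'_k])$. Lemma~\ref{lem:replica} and Fatou's lemma therefore give
\begin{equation*}
\E^0\Bigl[\sum_{q\ge0}\P^0\bigl(Z((-L_i,0])=q\,\big|\,\mathcal E\bigr)^2\Bigr]\le\eta_i .
\end{equation*}
The sum is at least the square of the mass of the largest atom of the conditional law of $Z$. Since $\eta_i\to0$, this mass vanishes almost surely.
\end{proof}

\section{The converse of the time change theorem}\label{sec:law}

We return to an arbitrary kernel with $m<1$. Suppose that the residuals of a stationary process are i.i.d.\ exponential. To identify its law, we need $E_k$ to be independent of the previous \emph{gaps}. By Theorem~\ref{thm:counter}, these may carry more information than the previous residuals. The idea is that the past acts on the next $n$ points only through the function $F$ of \eqref{eq:F}. At any fixed precision, this function takes $e^{o(n)}$ values, which is too few to bias a martingale.

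\begin{theorem}\label{thm:law}
Let $\varphi(x)=\mu+x$ and $\|h\|_1<1$. Consider a stationary law on $\NN$ with finite intensity. If its residuals are i.i.d.\ standard exponential under its Palm probability, then it is the Hawkes law $\P$.
\end{theorem}

\begin{proof}
We work under the Palm probability of the given law. Let $f$ be a bounded Lipschitz function on $\R^p$. Let $g$ be bounded and measurable, with mean zero for the standard exponential law. By point 3 of Theorem~\ref{thm:known}, it suffices to prove that
\begin{equation*}
\theta:=\E\bigl[f(X_{k-p},\dots,X_{k-1})\,g(E_k)\bigr]=0 .
\end{equation*}

Fix $\tau>0$ and $n$, and let $F_n(t)=F(t\wedge T_n)$. The points $T_1,\dots,T_n$ solve \eqref{eq:rec} with $A(t)=\mu t+F_n(t)$. Let $\tilde F$ be the piecewise affine interpolation of the values
\begin{equation*}
\tilde F(j\tau)=\mu\tau\bigl\lfloor F_n(j\tau)/(\mu\tau)\bigr\rfloor,\qquad j\ge0,
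\end{equation*}
and let $\tilde A(t)=\mu t+\tilde F(t)$. Then $\tilde A(t)\le A(t+\tau)$ and $A(t)\le\tilde A(t+\tau)$. By Lemma~\ref{lem:comp}, the gaps $\tilde X_k$ associated with $\tilde A$ satisfy
\begin{equation}\label{eq:close}
|\tilde X_k-X_k|\le2\tau,\qquad1\le k\le n .
\end{equation}

We have $\mu T_n\le E_1+\dots+E_n$. By Lemma~\ref{lem:mass}, there is a sequence $\varepsilon_n\to0$ such that, with probability tending to one, $T_n\le2n/\mu$ and $F(T_n)\le\varepsilon_nn$. On this event, $\tilde F$ is described by a non decreasing sequence of $O(n)$ non negative integers bounded by $o(n)$. Hence $\tilde A$ belongs to a deterministic family $\mathcal A_n$ of cardinality $e^{o(n)}$.

For a \emph{fixed} element of $\mathcal A_n$, the gap $\tilde X_k$ is a function of $E_1,\dots,E_k$. Thus
\begin{equation*}
\sum_{p<k\le n}f(\tilde X_{k-p},\dots,\tilde X_{k-1})\,g(E_k)
\end{equation*}
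is a sum of bounded martingale differences. By Azuma's inequality, its modulus exceeds $\tau n$ with probability at most $2e^{-c\tau^2n}$. With probability tending to one, this happens for no element of $\mathcal A_n$. By \eqref{eq:close}, with probability tending to one,
\begin{equation*}
\Bigl|\frac1n\sum_{p<k\le n}f(X_{k-p},\dots,X_{k-1})\,g(E_k)\Bigr|\le C\tau,
\end{equation*}
where $C$ depends only on $f$ and $g$. This average is bounded, and its mean tends to $\theta$. So $|\theta|\le C\tau$ for every $\tau>0$.
\end{proof}

\section{Non linear Hawkes processes}\label{sec:nonlinear}

We now assume that $\varphi$ is of class $C^1$ and not affine. We use a rapidly oscillating kernel. Because $\varphi$ is not affine, the amplitude of the oscillation affects the length of the next gap. This length sets the phase at which the next point interferes with the previous ones, and hence the next amplitude. One turn of this loop multiplies small differences by a factor of the order of the frequency.

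The function
\begin{equation*}
\Phi(x)=\frac{\varphi(x)-\varphi(0)}x=\int_0^\infty\varphi'(xe^{-t})e^{-t}\dif t
\end{equation*}
is $C^1$ and not constant on $(0,\infty)$. Choose $a>0$ with $\Phi(a)\Phi'(a)\ne0$. Then choose $b\in(0,a)$ so small that
\begin{equation*}
p=\frac a{2\pi}\int_0^{2\pi}\Phi(a+b\cos\theta)\dif\theta\ne0,\qquad
q=\frac b{2\pi}\int_0^{2\pi}\Phi(a+b\cos\theta)\cos\theta\dif\theta\ne0 .
\end{equation*}
For $\beta,\omega\ge1$, consider the kernel
\begin{equation}\label{eq:osc}
h(t)=e^{-\beta t}(a+b\cos\beta\omega t),\qquad t\ge0.
\end{equation}
It is positive and $\|h\|_1\le(a+b)/\beta$, so \eqref{eq:H} holds for $\beta$ large.

We measure time in units of $1/\beta$, and set $\kappa=-1+\mathrm i\omega$. The past at $T_k$ is summarized by the state
\begin{equation}\label{eq:state}
\xi_k=(u_k,z_k)=\sum_{j\le k}\bigl(e^{-(T_k-T_j)},\,e^{\kappa(T_k-T_j)}\bigr).
\end{equation}
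It lies in the convex set $\{(u,z)\in\R\times\CC:\ u\ge1,\ |z|\le u\}$. We use the norm $|u|+|z|$. Set
\begin{equation*}
x_\xi(t)=aue^{-t}+b\re(ze^{\kappa t}),\qquad\Gamma(\xi,t)=\int_0^t\varphi\bigl(x_\xi(s)\bigr)\dif s .
\end{equation*}
From the state $\xi$ and the residual $E$, the next gap $X$ and the next state $\xi_+$ are given by
\begin{equation}\label{eq:step}
\Gamma(\xi,X)=\beta E,\qquad\xi_+=\bigl(1+ue^{-X},\,1+ze^{\kappa X}\bigr).
\end{equation}
They are continuous in $(\xi,E)$, and $X\le\beta E/\mu$. Below, the constants $c,C>0$ do not depend on $\beta$ or $\omega$.

We first control all orbits at once. Since $\varphi(x_\xi(t))\le C(1+ue^{-t})$, the number $v=ue^{-X}$ satisfies
\begin{equation}\label{eq:v}
v+\log v\le u+\log u-c\beta E .
\end{equation}
Hence $U=u+\log u$ satisfies $U_+\le\max(3,\,U+2-c\beta E)$. Let $E_1,E_2,\dots$ be i.i.d.\ standard exponential. Every orbit of \eqref{eq:step} with $u_0\le2$ then satisfies
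\begin{equation}\label{eq:Q}
u_k\le U_k\le3+Q_k,\qquad Q_k=\max_{0\le j\le k}\sum_{j<l\le k}(2-c\beta E_l).
\end{equation}
Since $\E[e^{2-c\beta E}]=e^2/(1+c\beta)$, we have $\E[Q_k]\le C$ and $\P(Q_k>0)\le C/\beta$ for $\beta$ large.

Call step $k$ \emph{long} if $Q_{k-1}=0$ and $E_k\ge\beta^{-1/2}$. For $\beta$ large, each step is long with probability at least $99/100$. By \eqref{eq:v}, at a long step all these orbits satisfy
\begin{equation}\label{eq:long}
e^{-X_k}\le u_{k-1}e^{-X_k}\le\varepsilon:=e^{3-c\sqrt\beta},\qquad|\xi_k-(1,1)|\le2\varepsilon .
\end{equation}

For two states $\xi\ne\xi'$ driven by the same $E$, write $\Delta=\xi'-\xi$, $\Delta_+=\xi'_+-\xi_+$ and $\delta=X'-X$. Let $\Theta(u,z)=pu+q\re z$. Since $pq\ne0$, there is $\sigma>0$ such that, for every $(u,z)$ of norm one,
\begin{equation}\label{eq:sigma}
\operatorname{Leb}\bigl\{\theta\in[0,2\pi]:\ |\Theta(u,e^{\mathrm i\theta}z)|\le2\sigma\bigr\}\le2\pi/100 .
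\end{equation}
Indeed, for $\sigma$ small, this set is empty when $|qz|\le|pu|/2$, and has measure $O(\sqrt\sigma)$ otherwise. We say that the pair $(\xi,\xi')$ is \emph{aligned} if $|\Theta(\Delta)|\ge\sigma|\Delta|$.

\begin{lemma}\label{lem:step}
The following assertions hold for $\beta$ and $\omega$ large.
\begin{enumerate}
\item We always have $|\delta|\le Ce^{\beta E/\mu}|\Delta_+|$ and $|\Delta|\le C\omega\max(u,u')e^{\beta E/\mu}|\Delta_+|$.
\item If $U,U'\le3$, the probability that $E\ge\beta^{-1/2}$ and $(\xi_+,\xi'_+)$ is not aligned is at most $2/100$.
\item Suppose that $(\xi,\xi')$ is aligned, that both states are within $2\varepsilon$ of $(1,1)$, that $e^{-X},e^{-X'}\le\varepsilon$, and that $\omega|\delta|\le1$. Then $|\Delta_+|\ge c\,\omega e^{-\beta E/\mu}|\Delta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By symmetry, assume $\delta\ge0$. For $0\le s\le X$, we have $|x_\xi(X-s)-x_{\xi'}(X'-s)|\le Ce^s|\Delta_+|$. Since $\Gamma(\xi,X)=\Gamma(\xi',X')$,
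\begin{equation*}
\mu\delta\le\int_0^X\bigl|\varphi(x_\xi(X-s))-\varphi(x_{\xi'}(X'-s))\bigr|\dif s\le Ce^X|\Delta_+| .
\end{equation*}
The second bound follows from the identity $z'-z=z'(1-e^{\kappa\delta})+e^{-\kappa X}(z'_+-z_+)$ and its analogue for $u$.

2. Regard $\delta$ as a function of $t=X$, and set
\begin{equation*}
V=(V_1,V_2)=(u'e^{-\delta}-u,\ z'e^{\kappa\delta}-z),\quad\text{so that}\quad\Delta_+=e^{-t}(V_1,e^{\mathrm i\omega t}V_2).
\end{equation*}
By point 1, $V\ne0$. Differentiating $\Gamma(\xi',t+\delta)=\Gamma(\xi,t)$ gives $|\dot\delta|\le C|\Delta_+|=Ce^{-t}|V|$. On the half-line of those $t$ which correspond to $E\ge\beta^{-1/2}$, it follows from \eqref{eq:v} that
\begin{equation*}
|\dot V|\le C\omega\,u'e^{-X'}|V|\le C\omega\varepsilon|V| .
\end{equation*}
Cut this half-line into intervals of length $2\pi/\omega$. On each of them, $V$ is constant up to a relative error $C\varepsilon$. Moreover, the density $\beta^{-1}\varphi(x_\xi(t))e^{-\Gamma(\xi,t)/\beta}$ of $X$ varies by a factor at most $2$. For $\varepsilon$ small compared with $\sigma$, the assertion follows from \eqref{eq:sigma}.

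3. The derivative of $\Gamma(\cdot,X)$ at a state $\zeta$, in the direction $(\bar u,\bar z)$, is
\begin{equation*}
\int_0^X\varphi'\bigl(x_\zeta(s)\bigr)e^{-s}\bigl(a\bar u+b\re(e^{\mathrm i\omega s}\bar z)\bigr)\dif s .
\end{equation*}
For $\zeta$ in the segment $[\xi,\xi']$, replace $\zeta$ by $(1,1)$ and $X$ by $\infty$. Since $\varphi'$ is continuous, this changes the linear form by $o(1)$ as $\varepsilon\to0$, uniformly in $\omega$. As $\omega\to\infty$, the resulting form converges to $\Theta$, by averaging over the phase. For $\beta$ and $\omega$ large, we thus have
\begin{equation*}
\sigma|\Delta|/2\le|\Gamma(\xi',X)-\Gamma(\xi,X)|=|\Gamma(\xi',X)-\Gamma(\xi',X')|\le C|\delta| .
\end{equation*}
Since $\omega|\delta|\le1$, we conclude that
\begin{equation*}
e^X|\Delta_+|\ge|z'|\,|e^{\kappa\delta}-1|-|\Delta|\ge c\,\omega|\delta|-|\Delta|\ge c'\omega|\Delta| .\qedhere
\end{equation*}
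\end{proof}

We now follow a pair of orbits, started from two distinct deterministic states with $u_0,u_0'\le2$. Step $k$ is called \emph{wide} if $\omega|X'_k-X_k|\ge1$. After a wide step $k$, we allow the pair to be \emph{replaced} by another pair of orbits started in $\{u\le2\}$. The new pair must be a measurable function of $E_1,\dots,E_k$, and its $k$-th gaps must differ by exactly $1/(100\,\omega)$.

\begin{lemma}\label{lem:wide}
For $\beta$ large, then $\omega$ large, for any initial pair and any such replacement rule,
\begin{equation*}
\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\P(\text{step $k$ is wide})\ge\frac15 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $w_k$ be the probability that step $k$ is wide. Let $\Delta_k$ be the difference of the two states at time $k$, after replacement if there is one. Set $Y_k=C+\log(3+Q_{k-1})+\beta E_k/\mu$, so that $\E[Y_k]\le C\beta$. By point 1 of Lemma~\ref{lem:step} and \eqref{eq:Q}, we always have
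\begin{equation*}
\log|\Delta_k|-\log|\Delta_{k-1}|\ge-\log\omega-Y_k .
\end{equation*}
At a replacement, this uses the first bound of point 1 for the new pair, together with $|\Delta_{k-1}|\le4(3+Q_{k-1})$.

Suppose that steps $k-1$ and $k$ are both long, that neither is wide, and that the pair at time $k-1$ is aligned. By \eqref{eq:long} and point 3, the increment is then at least $\log\omega-Y_k$. By point 2, for $k\ge2$, these conditions fail with probability at most $w_{k-1}+w_k+4/100$. Summing, we obtain
\begin{equation*}
\E[\log|\Delta_n|]-\log|\Delta_0|\ge\Bigl(\frac{92}{100}\,n-2-4\sum_{k\le n}w_k\Bigr)\log\omega-C\beta n .
\end{equation*}
The left-hand side is bounded above, by \eqref{eq:Q}. The lemma follows once $C\beta/\log\omega\le12/100$.
\end{proof}

\begin{theorem}\label{thm:nonlinear}
Let $\varphi$ be Lipschitz, of class $C^1$, bounded away from zero and not affine. For all large $\beta$, and all $\omega$ large enough depending on $\beta$, the kernel \eqref{eq:osc} has the following properties.
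\begin{enumerate}
\item The time change of the stationary Hawkes process is not invertible.
\item There is a stationary law of finite intensity, different from $\P$, whose residuals are i.i.d.\ standard exponential under its Palm probability.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Under $\P^0$, we have $u_0=1+u_{-1}e^{-X_0}$, and $X_0$ has a positive conditional density on $(0,\infty)$. So, with positive probability, two replicas start from distinct states with $u_0,u_0'\le2$. Condition on these states, and apply Lemma~\ref{lem:wide} without replacement. By Fatou's lemma, $\P(|X_k-X'_k|\ge1/\omega)$ does not tend to zero. Lemma~\ref{lem:replica} then excludes invertibility.

2. For $j=0,\dots,5$, consider the disjoint closed sets
\begin{equation*}
\mathcal B_j=\tfrac12\ZZ+\Bigl[\frac j{20},\,\frac j{20}+\frac1{100}\Bigr].
\end{equation*}
Every interval of length one contains a component of each of them. Fix $j$. We construct nested closed subsegments of the segment of initial states joining $(1,1)$ to $(2,1)$, and we follow the orbits of their endpoints.

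If step $k$ is not wide, keep the current subsegment. If it is wide, $\omega X_k$ is a continuous function on the subsegment, and its range contains a component of $\mathcal B_j$. Pass to a subsegment which is mapped onto this component, with endpoints mapped to endpoints. Such a subsegment can be chosen measurably, by a first hitting time and a last exit time. This is an admissible replacement rule for Lemma~\ref{lem:wide}.

Start an orbit at the first point of the intersection of all these subsegments. It satisfies $\omega X_k\in\mathcal B_j$ at every wide step. Average over $k\le n$ the laws of the shifted sequences $(\xi_{k+l},X_{k+l},E_{k+l})_l$. By \eqref{eq:Q} and the bound $X_k\le\beta E_k/\mu$, these averages have a weak limit point. This limit is the law of a stationary two-sided sequence. The $E_k$ are i.i.d.\ standard exponential under it, and \eqref{eq:step} holds by continuity. Since $\mathcal B_j$ is closed, Lemma~\ref{lem:wide} shows that $\omega X_0\in\mathcal B_j$ with probability at least $1/5$.

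The limiting gaps are positive and integrable. Iterating \eqref{eq:step} backwards gives \eqref{eq:state}, because $u_{-n}e^{T_{-n}}\to0$ in probability. Hence the $E_k$ are the residuals of these gaps. By Theorem~\ref{thm:known}, we obtain for each $j$ a stationary law of finite intensity with i.i.d.\ standard exponential residuals. Six disjoint events cannot all have probability at least $1/5$ under $\P^0$. So one of these six laws differs from $\P$.
\end{proof}

\begin{corollary}
Let $\varphi$ be Lipschitz, of class $C^1$ and bounded away from zero. The following assertions are equivalent, where the kernels are subject to \eqref{eq:H}.
\begin{enumerate}
\item The function $\varphi$ is affine.
\item For every exponentially decaying kernel, the stationary time change is invertible.
\item For every kernel, the Hawkes law is the only stationary law of finite intensity whose residuals are i.i.d.\ standard exponential under its Palm probability.
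\end{enumerate}
\end{corollary}

\begin{proof}
If $\varphi$ is affine, its slope is non negative and can be absorbed in $h$. Theorems~\ref{thm:inv} and~\ref{thm:law} then give 2 and 3. Otherwise, both fail by Theorem~\ref{thm:nonlinear}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCL} J.~R. Baars, S.~U. Can and R.~J.~A. Laeven, \emph{Asymptotically distribution-free goodness-of-fit testing for point processes}, arXiv:2503.24197.
\bibitem{BB} F. Baccelli and P. Br\'emaud, \emph{Elements of queueing theory}, second ed., Springer, 2003.
\bibitem{BDHM} E. Bacry, S. Delattre, M. Hoffmann and J.-F. Muzy, \emph{Some limit theorems for Hawkes processes and application to financial statistics}, Stochastic Process. Appl. \textbf{123} (2013), 2475--2499.
\bibitem{BXY} A. Blumenthal, J. Xue and L.-S. Young, \emph{Lyapunov exponents for random perturbations of some area-preserving maps including the standard map}, Ann. of Math. \textbf{185} (2017), 285--310.
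\bibitem{BK} M. Bramson and S. Kalikow, \emph{Nonuniqueness in $g$-functions}, Israel J. Math. \textbf{84} (1993), 153--160.
\bibitem{BM} P. Br\'emaud and L. Massouli\'e, \emph{Stability of nonlinear Hawkes processes}, Ann. Probab. \textbf{24} (1996), 1563--1588.
\bibitem{BL} J. Brossard and C. Leuridan, \emph{Cha\^{\i}nes de Markov constructives index\'ees par $\ZZ$}, arXiv:0707.3860.
\bibitem{CD} L. Coutin and L. Decreusefond, \emph{Invertibility of functionals of the Poisson process and applications}, 2023, hal-04153437.
\bibitem{DVJ} D.~J. Daley and D. Vere-Jones, \emph{An introduction to the theory of point processes}, vol.~I, second ed., Springer, 2003.
\bibitem{D} A.~M. Davie, \emph{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007), rnm124.
\bibitem{IN} K. It\^o and M. Nisio, \emph{On stationary solutions of a stochastic differential equation}, J. Math. Kyoto Univ. \textbf{4} (1964), 1--75.
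\bibitem{L} K. Lee, \emph{Forecasting duration in high-frequency financial data using a self-exciting flexible residual point process}, arXiv:2604.00346.
\bibitem{LY} K.~K. Lin and L.-S. Young, \emph{Shear-induced chaos}, Nonlinearity \textbf{21} (2008), 899--922.
\bibitem{O} Y. Ogata, \emph{Statistical models for earthquake occurrences and residual analysis for point processes}, J. Amer. Statist. Assoc. \textbf{83} (1988), 9--27.
\bibitem{P} F. Papangelou, \emph{Integrability of expected increments of point processes and a related random change of scale}, Trans. Amer. Math. Soc. \textbf{165} (1972), 483--506.
\bibitem{RV} P. Robert and G. Vignoud, \emph{A Palm space approach to non-linear Hawkes processes}, arXiv:2212.11660.
\bibitem{R} M. Rosenblatt, \emph{Stationary processes as shifts of functions of independent random variables}, J. Math. Mech. \textbf{8} (1959), 665--681.
\bibitem{T} B.~S. Tsirelson, \emph{An example of a stochastic differential equation having no strong solution}, Theory Probab. Appl. \textbf{20} (1975), 416--418.
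\bibitem{U} A.~S. \"Ust\"unel, \emph{Entropy, invertibility and variational calculus of adapted shifts on Wiener space}, J. Funct. Anal. \textbf{257} (2009), 3655--3689.
\bibitem{YY} K. Yano and M. Yor, \emph{Around Tsirelson's equation, or: The evolution process may not explain everything}, arXiv:0906.3442.
\end{thebibliography}
\end{document}
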